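\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Con}[Th]{Construction}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
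\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{R\Gamma}
\newcommand{\md}{/\!\!/}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title{On motivic cohomology and Berkovich analytification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

\begin{center}
\begin{minipage}[t]{0.8\linewidth}
Abstract. Assuming resolution of singularities, Molokov and Vologodsky identified the weight zero motivic cohomology of a scheme over a trivially-valued field with the singular cohomology of its Berkovich analytification. We prove this over every field, at the level of homotopy types. We then show that over an arbitrary ring, integral $\mathbb{A}^1$-invariant motivic cohomology of every weight is the cohomology of an explicit complex of sheaves on the analytification, and we determine all cohomology theories that admit such a description. The comparison extends to arbitrary non-archimedean Banach rings. As an application, $\RHom_{Sh_{Nis}(cor_k)}(\underline{G},\Z)$ vanishes for a connected commutative algebraic group $G$ over any perfect field $k$.
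\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{Sec1}

Cohomology groups of algebraic origin can often be read off from an analytic space. Two classical instances are relevant here. For a complex variety $X$, Artin's theorem identifies \'etale cohomology with finite coefficients with the singular cohomology of $X(\mathbb{C})$. If $\mathbb{C}$ is given the trivial absolute value instead, Berkovich \cite{BerII} showed that the rational cohomology of the resulting space $|X^{an}|$ is the weight zero part of $H^*(X(\mathbb{C}),\Q)$.

Molokov and Vologodsky \cite[Theorem 1.1]{MV} found an integral, motivic form of the second result. For a scheme $X$ locally of finite type over a trivially-valued field that admits resolution of singularities, they obtained a quasi-isomorphism
\begin{equation}\label{MVthm}
C^\bullet(|X^{an}|,\Z)\simeq \RG_{cdh}(X,\Z).
\end{equation}
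The left side is the complex of singular cochains, and the right side computes motivic cohomology of weight zero. This statement has three restrictions: it needs resolution of singularities, the weight is zero, and the norm on the base is trivial. We remove all three.

For a commutative ring $R$ and an $R$-scheme $X$, let $(X/R)^{an}$ be the space of pairs consisting of a point of $X$ and a non-archimedean absolute value on its residue field that is bounded by $1$ on $R$. When $R$ is a field and $X$ is locally of finite type, this is the space $|X^{an}|$ of \eqref{MVthm}. Our first result concerns constant coefficients, which may be non-abelian.

\begin{Th}\label{Int1}
Let $X$ be a scheme locally of finite type over an arbitrary ring $R$, and let $K$ be a space or a complex of abelian groups. There is a natural equivalence
\[
\RG_{cdh}(X,K)\simeq \RG((X/R)^{an},K).
\]
If $R$ is a field, the right side is $\Map(\Sing|X^{an}|,K)$. Thus, over every field, the shape of the cdh $\infty$-topos of $X$ is the weak homotopy type of $|X^{an}|$, and \eqref{MVthm} holds.
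\end{Th}

To treat higher weights, fix a noetherian ring $\Lambda$ of finite Krull dimension; the main case is $\Lambda=\Z$. We call a presheaf $F$ of complexes or spectra on $\Lambda$-schemes \emph{excisive} if it is finitary and satisfies Zariski descent, descent for abstract blow-ups and Milnor excision (Definition~\ref{excisive}). The theory represented by any motivic spectrum over $\Lambda$ is excisive \cite{EHIKII}. This includes homotopy $K$-theory and the $\mathbb{A}^1$-invariant motivic complexes $\Z(j)$ of Bachmann, Elmanto and Morrow \cite[Theorems 1.1 and 1.6]{BEM}. The latter are defined on all schemes, agree with the classical motivic complexes on smooth varieties, and satisfy $\Z(0)=\RG_{cdh}(-,\Z)$.

For a non-archimedean seminormed ring $A$, let $A^\circ$ and $A^{\circ\circ}$ be the sets of elements of spectral seminorm $\leq 1$ and $<1$, and put $\widetilde{A}=A^\circ/A^{\circ\circ}$. Given a map $\Lambda\to A^\circ$, form the homotopy pushout
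\[
\overline{F}(A)=F(A)\sqcup_{F(A^\circ)}F(\widetilde{A}).
\]
A local version of this formula defines a sheaf $F^{an}$ on the analytification (Construction~\ref{Fan}). Its stalk at $x$ is $\overline{F}(\cH(x))$, where $\cH(x)$ is the completed residue field. For example,
\[
\Z(0)^{an}=\Z,\qquad \Z(1)^{an}=\cO^\times/(1+\cO^{\circ\circ})[-1].
\]

\begin{Th}\label{Int2}
Let $F$ be excisive, and let $X$ be a scheme locally of finite type over an arbitrary $\Lambda$-algebra $R$. Then the canonical map
\[
F(X)\to \RG((X/R)^{an},F^{an})
\]
is an equivalence. In particular, for every ring $R$ and all $n\in\Z$, $j\geq 0$,
\[
H^n(X,\Z(j))\simeq H^n((X/R)^{an},\Z(j)^{an}).
\]
\end{Th}

The hypothesis on $F$ cannot be weakened. The sheaves $F^{an}$ are constant along the orbits of the action $|\cdot|\mapsto|\cdot|^t$ and are compatible with immersions and limits. By Proposition~\ref{descent}, the cohomology of \emph{any} system of sheaves with these properties is excisive. So the theories computed in this way are exactly the excisive ones. In particular, algebraic $K$-theory and the motivic cohomology of \cite{EM} in positive weights, which detect nilpotents, are not covered.

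Next we drop the assumption on the norm. We write $\cM(A)$ for the Berkovich spectrum of $A$.

\begin{Th}\label{Int3}
Let $F$ be excisive, and let $A$ be any non-archimedean seminormed ring with a map $\Lambda\to A^\circ$. Then $\overline{F}(A)\simeq\RG(\cM(A),F^{an})$. In other words, the square
\[
\xymatrix{F(A^\circ)\ar[r]\ar[d] & F(A)\ar[d]\\ F(\widetilde{A})\ar[r] & \RG(\cM(A),F^{an})}
\]
is cartesian.
\end{Th}

No finiteness is assumed here, and $A$ need not contain a topologically nilpotent unit. For the trivial norm one recovers Theorem~\ref{Int2} for $X=\Spec R$. There is also a version for proper schemes, which in weight zero reads as follows.

\begin{Cor}\label{Int4}
Let $L$ be a complete non-trivially valued non-archimedean field, and let $\fX$ be any proper $L^\circ$-scheme. There is a long exact sequence
\[
\ldots\to H^n_{cdh}(\fX,\Z)\to H^n_{cdh}(\fX_L,\Z)\oplus H^n_{cdh}(\fX_{\widetilde{L}},\Z)\to H^n(|\fX_L^{an}|,\Z)\to\ldots,
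\]
where $\fX_L^{an}$ is formed with the given absolute value of $L$.
\end{Cor}

Finally, we extend to positive characteristic the vanishing theorem that is deduced from \eqref{MVthm} in \cite[Theorem 1.2]{MV}. Let $\underline{G}$ be the Nisnevich sheaf with transfers represented by a commutative algebraic group $G$.

\begin{Th}\label{Int5}
If $G$ is a smooth connected commutative algebraic group over a perfect field $k$, then $\RHom_{Sh_{Nis}(cor_k)}(\underline{G},\Z)\simeq 0$.
\end{Th}

The proof of \eqref{MVthm} in \cite{MV} reduces to smooth varieties with a smooth compactification, whose analytifications are contractible by results of Berkovich and Thuillier \cite{THU}. We reduce instead to valuation rings of rank at most one, whose Berkovich spectra for the trivial norm are intervals or points. Such reductions by Milnor excision go back to Bhatt and Mathew \cite{BM} and to Elmanto, Hoyois, Iwasa and Kelly \cite{EHIKI}. To pass between compact and non-compact spaces, and from the trivial norm to any other, we rescale absolute values; compare \cite{THU,Fan}.

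The definition of $\overline{F}$ is modelled on the cofiber of $K(A^{\circ\circ})\to K(A)$ in algebraic $K$-theory, which appears in Scholze's theory of Berkovich motives \cite{Sch}; see also Morrow's definition of continuous $K$-theory \cite{Mor}. Scholze shows that this cofiber agrees rationally with an arc-sheaf on affinoid algebras with good reduction. His theory has the same weight one sheaf as ours, and over a discrete algebraically closed field it recovers \'etale motives. Our results are integral, also at the residue characteristic, and involve no \'etale sheafification. For constant coefficients over non-trivially valued fields, Vezzani \cite{Vez} relates the Berkovich space to rational rigid motives, and Dahlhausen \cite{Dah} compares the Zariski and rh-cohomology of Zariski--Riemann spaces.

The paper is arranged as follows. Section~\ref{Sec2} collects the facts about descent that we need. In section~\ref{Sec3} we study sheaves on analytifications that are invariant under rescaling. Theorem~\ref{Int1} is proved in section~\ref{Sec4}. Section~\ref{Sec5} contains the proofs of Theorems~\ref{Int2} and~\ref{Int3} and of Corollary~\ref{Int4}, and section~\ref{Sec6} that of Theorem~\ref{Int5}.

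\section{Cdh-topology and sheaves on compact spaces}\label{Sec2}

Presheaves take values in $\cC$, which is the $\infty$-category of spaces, that of spectra, or $D(\Z)$. Limits and colimits in $\cC$ are homotopy limits and colimits. Sheaves are not assumed to be hypercomplete.

\subsection{Reminder on the rh- and cdh-topologies}
Let $Sch_\Lambda$ be the category of separated $\Lambda$-schemes of finite type. A presheaf $F$ on $Sch_\Lambda$ with $F(\emptyset)=*$ is an rh-sheaf if and only if it takes Zariski squares and abstract blow-up squares to cartesian squares. It is a cdh-sheaf if and only if the same holds for Nisnevich squares as well.

Such a sheaf extends uniquely to a sheaf on all $\Lambda$-schemes that is \emph{finitary}, meaning that $A\mapsto F(A)=F(\Spec A)$ commutes with filtered colimits. For $K\in\cC$, the sheaf $\RG_{cdh}(-,K)$ is finitary. For these facts see \cite[Section 2.1]{EHIKI}.

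\begin{Def}\label{excisive}
A Milnor square is given by a map of $\Lambda$-algebras $A\to B$ that carries an ideal $I\subset A$ isomorphically onto an ideal of $B$. A finitary rh-sheaf $F$ is \emph{excisive} if $F(A)\simeq F(A/I)\times_{F(B/I)}F(B)$ for every Milnor square.
\end{Def}

\begin{Prop}\label{valuative}
Let $\alpha\colon F\to F'$ be a map of finitary presheaves on $\Lambda$-schemes.
\begin{enumerate}
\item If $F,F'$ are rh-sheaves (resp.\ cdh-sheaves) and $\alpha$ is an equivalence on valuation rings (resp.\ henselian valuation rings), then $\alpha$ is an equivalence.
\item If $F,F'$ take Milnor squares to cartesian squares and $\alpha$ is an equivalence on valuation rings of rank $\leq1$, then it is an equivalence on all valuation rings.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Both topologies on $Sch_\Lambda$ come from complete, bounded and regular cd-structures \cite[Theorem 2.2]{VoevodII}. So their sheaves are hypercomplete \cite[Section 3]{VoevodI}. The indicated rings form conservative families of points \cite[Theorems 2.3 and 2.6]{GK}.

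(2) Since $\Lambda$ is noetherian of finite dimension, a valuation ring over $\Lambda$ is a filtered union of valuation rings of finite rank over $\Lambda$; see \cite[Section 2.3]{EHIKI}. For a prime $\fp$ of a valuation ring $V$, the map $V\to V_\fp$ and the ideal $\fp$ give a Milnor square. Now use induction on the rank.
\end{proof}

\subsection{Sheaves on compact spaces}
For a sheaf $\cG$ on a topological space $T$ and a map $E\to T$, we write $\RG(E,\cG)$ for the global sections of the inverse image. We use the following facts.
\begin{itemize}
\item[(a)] $\RG(T,\cG)\simeq\RG(T\times[0,1],\cG)$ \cite[Section A.2]{HA}. Hence $\RG(T,\cG)\simeq\RG(E,\cG)$ if $E\to T$ is a homotopy equivalence over $T$.
\item[(b)] If $T$ is compact Hausdorff, then $\RG(T,-)$ commutes with filtered colimits. The functor $C\mapsto\RG(C,\cG)$ on closed subsets has the Mayer--Vietoris property and takes cofiltered intersections to colimits \cite[Section 7.3.4]{HTT}.
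\item[(c)] Proper base change holds for locally compact Hausdorff spaces \cite[Corollary 7.3.1.18]{HTT}. A map of sheaves is an equivalence if it is one on a closed subset and on its complement \cite[Lemma A.5.11]{HA}.
\end{itemize}

\begin{Lemma}\label{topology}
\begin{enumerate}
\item Let $T=\lim T_i$ be the limit of a directed system of compact Hausdorff spaces, with projections $p_i$. For a compatible direct system of sheaves $\cG_i$ on the $T_i$, we have $\colim\RG(T_i,\cG_i)\simeq\RG(T,\colim p_i^*\cG_i)$.
\item Let $T$ be compact Hausdorff, and let $E\subset T\times[a,b]$ be a closed subset whose fibers over $T$ are non-empty intervals. Then $\RG(T,\cG)\simeq\RG(E,\cG)$.
\item Let $g\colon T'\to T$ be a proper map of locally compact Hausdorff spaces that is bijective over the complement of a closed set $Z$. Let $g^*\cG\to\cG'$ be an equivalence outside $Z'=g^{-1}(Z)$. Then
\[
\RG(T,\cG)\simeq\RG(Z,\cG)\times_{\RG(Z',\cG')}\RG(T',\cG').
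\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $S_i$ be the disjoint union, over $j\leq i$, of the sets of continuous maps $T_j\to[0,1]$, and let $S=\bigcup S_i$. Then $T_i\subset[0,1]^{S_i}$. The sets $T_i\times[0,1]^{S-S_i}$ form a decreasing family of closed subsets of $[0,1]^S$ with intersection $T$. By (a) and (b), $\RG(T,\cG_i)\simeq\colim_{j\geq i}\RG(T_j,\cG_i)$. Take the colimit over $i$ and use (b) again.

(2) The lower end of the fiber of $E$ is a lower semicontinuous function on $T$, and the upper end is upper semicontinuous. By Urysohn's lemma, $E$ is the cofiltered intersection of the sets $\{(x,t):\phi(x)\leq t\leq\psi(x)\}$ that contain it, where $\phi,\psi\colon T\to[a,b]$ are continuous. Each of them is homotopy equivalent to $T$ over $T$. Apply (a) and (b).

(3) Let $i\colon Z\to T$ be the inclusion. The map $\cG\to i_*i^*\cG\times_{i_*i^*g_*\cG'}g_*\cG'$ is an equivalence on $Z$ and on $T-Z$. Take global sections and use (c).
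\end{proof}

\section{Berkovich analytification}\label{Sec3}

\subsection{Analytification over a ring}
We give the set $(X/R)^{an}$ the weakest topology for which the projection $\rho\colon(X/R)^{an}\to X$ is continuous and $x\mapsto|f(x)|$ is continuous on $\rho^{-1}(U)$, for all open $U\subset X$ and $f\in\cO_X(U)$. Adapting Thuillier's notation, we put
\[
A^\beth=(\Spec A/A)^{an}.
\]
This is the compact Hausdorff space of multiplicative seminorms on $A$ that are bounded by $1$; see \cite[Chapter 1]{BerI}. The functor $A\mapsto A^\beth$ takes filtered colimits to limits.

\begin{Lemma}\label{proper}
If $X$ is separated of finite type over $R$, then $(X/R)^{an}$ is locally compact and Hausdorff. A proper morphism of such schemes induces a proper map.
\end{Lemma}
\begin{proof}
If $X=\Spec R[a_1,\ldots,a_n]$, the space is Hausdorff. The sets $\{\max|a_i|\leq s\}$ are compact by Tychonoff's theorem, and their interiors cover it. In general, suppose that a net converges to points lying over two affine opens $U$ and $U'$. The ring of $U\cap U'$ is generated by those of $U$ and $U'$, so the net eventually lies in a compact set over $U\cap U'$. Both limits coincide with any cluster point in that set. Hence the space is Hausdorff.

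For properness we may assume that the target $X$ is affine. The claim is clear for closed immersions. It holds for $\mathbb{P}^n_X\to X$, since the source is covered by $n+1$ relative closed unit polydiscs. The general case follows by Chow's lemma \cite[Tag 0202]{Stacks}, because surjective morphisms induce surjective maps.
\end{proof}

The group $\mathbb{R}_{>0}$ acts continuously on $(X/R)^{an}$ by $|f(x^t)|=|f(x)|^t$. If $R$ is a $\Lambda$-algebra, then $(X/R)^{an}$ is an invariant subspace of $(X/\Lambda)^{an}$.

\begin{Def}
A \emph{coefficient system} $\cG$ assigns a sheaf $\cG_X$ on $(X/\Lambda)^{an}$ to each $\Lambda$-scheme $X$, and functorially a map $f^*\cG_X\to\cG_Y$ to each $f\colon Y\to X$, so that:
\begin{itemize}
\item[(G1)] $\cG_X$ is the inverse image of a sheaf on the orbit space $(X/\Lambda)^{an}/\mathbb{R}_{>0}$;
\item[(G2)] $f^*\cG_X\simeq\cG_Y$ if $f$ is an open or a closed immersion;
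\item[(G3)] $\colim p_i^*\cG_{\Spec A_i}\simeq\cG_{\Spec A}$ for every filtered colimit $A=\colim A_i$.
\end{itemize}
\end{Def}

Constant sheaves form a coefficient system. For the rest of this section we fix a coefficient system $\cG$, and we omit the subscript $X$.

\subsection{Rescaling}
Let $X$ be separated of finite type over a $\Lambda$-algebra $R$. We call $C\subset(X/R)^{an}$ \emph{convex} if $\{t:x^t\in C\}$ is an interval, possibly empty, for every $x$.

\begin{Lemma}\label{scaling}
Let $C\subset C'$ be compact convex subsets of $(X/R)^{an}$, and let $N\geq1$. Suppose that for every $x\in C'$ there is $t\in[1/N,N]$ with $x^t\in C$. Then the restriction $\RG(C',\cG)\to\RG(C,\cG)$ is an equivalence.
\end{Lemma}
\begin{proof}
Put $E=\{(x,t)\in C'\times[1/N,N]:x^t\in C\}$. Define $p\colon E\to C'$ and $q\colon E\to C$ by $p(x,t)=x$ and $q(x,t)=x^t$. Lemma~\ref{topology}(2) applies to $p$ by hypothesis. It also applies to $q$. Indeed, $(x,t)\mapsto(x^t,t)$ identifies $E$ with $\{(y,t)\in C\times[1/N,N]:y^{1/t}\in C'\}$, whose fibers over $C$ are intervals containing $1$.

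Let $s\colon C\to E$ send $y$ to $(y,1)$. Since $qs=id$, pullback along $s$ is an equivalence on the global sections of $q^*\cG$. By (G1) we have $q^*\cG\simeq p^*\cG$, so the same is true for $p^*\cG$. It remains to note that $ps$ is the inclusion of $C$ in $C'$.
\end{proof}

\begin{Lemma}\label{homogeneous}
Let $P\subset(X/R)^{an}$ be an invariant subspace. Let $u\colon P\to[0,\infty)$ be a continuous function such that all the sets $P_s=\{u\leq s\}$ are compact and $u(x^t)=t^\epsilon u(x)$ for a fixed $\epsilon=\pm1$. Then $\RG(P,\cG)\simeq\RG(P_s,\cG)$ for all $s\geq0$.
\end{Lemma}
\begin{proof}
Lemma~\ref{scaling} applies to $P_s\subset P_{s'}$ for $0<s<s'$. We have $\RG(P,\cG)=\lim_{s\to\infty}\RG(P_s,\cG)$, since the $P_s$ are compact and their interiors cover $P$. Also $\RG(P_0,\cG)=\colim_{s\to0}\RG(P_s,\cG)$ by (b).
\end{proof}

For a finitely generated ideal $J\subset A$ and $x\in A^\beth$, let $|J(x)|$ be the maximum of $|f(x)|$ over $f\in J$. It can be computed on generators, so it is continuous in $x$. The \emph{tube} of $J$ is the open set $\tube{J}=\{|J|<1\}\subset A^\beth$.

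\begin{Cor}\label{retract}
Let $A$ be a $\Lambda$-algebra.
\begin{enumerate}
\item If $A$ is finitely generated over $R$, then $\RG((\Spec A/R)^{an},\cG)\simeq\RG(A^\beth,\cG)$.
\item If $J\subset A$ is a finitely generated ideal, then $\RG(\tube{J},\cG)\simeq\RG((A/J)^\beth,\cG)$.
\item Let $V$ be a valuation ring of rank one over $\Lambda$, and let $\pi\in V$ be a non-zero non-unit. Then $|\pi|\colon V^\beth\to[0,1]$ is a homeomorphism. If $\fX$ is proper over $V$ and $0<c<1$, then inside $(\fX/V)^{an}$ we have
\begin{align*}
\RG(\{|\pi|\leq c\},\cG)&\simeq\RG(\{|\pi|=0\},\cG),\\
\RG(\{|\pi|\geq c\},\cG)&\simeq\RG(\{|\pi|=1\},\cG).
\end{align*}
\end{enumerate}
\end{Cor}
\begin{proof}
For (1), apply Lemma~\ref{homogeneous} to $u=\max(0,\log|a_1|,\ldots,\log|a_n|)$, where the $a_i$ generate $A$ over $R$. For (2), take $u=-1/\log|J|$.

In (3), let $v$ be the additive valuation of $V$ with $v(\pi)=1$. The only point of $V^\beth$ with $|\pi|=0$ is the trivial absolute value of the residue field. If $|\pi|>0$, divisibility relations between powers of $a$ and of $\pi$ force $|a|=|\pi|^{v(a)}$ for all $a\neq0$. So $|\pi|$ is a continuous bijection of compact Hausdorff spaces. The space $(\fX/V)^{an}$ is compact by Lemma~\ref{proper}. Take $u=-1/\log|\pi|$ on $\{|\pi|<1\}$ and $u=-\log|\pi|$ on $\{|\pi|>0\}$.
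\end{proof}

\subsection{Descent}

\begin{Prop}\label{descent}
There is an excisive sheaf $F_\cG$ on $\Lambda$-schemes such that, naturally,
\[
F_\cG(X)\simeq\RG((X/R)^{an},\cG)
\]
whenever $X$ is locally of finite type over a $\Lambda$-algebra $R$. In particular, $F_\cG(A)\simeq\RG(A^\beth,\cG)$.
\end{Prop}
\begin{proof}
For $X\in Sch_\Lambda$, put $F_\cG(X)=\RG((X/\Lambda)^{an},\cG)$. Zariski coverings give open coverings, so this is a Zariski sheaf by (G2). It takes abstract blow-up squares to cartesian squares by (G2) and Lemmas~\ref{proper} and~\ref{topology}(3). Extend it to a finitary rh-sheaf on all $\Lambda$-schemes.

By Corollary~\ref{retract}(1), $F_\cG(A)\simeq\RG(A^\beth,\cG)$ if $A$ is finitely generated over $\Lambda$. By (G3) and Lemma~\ref{topology}(1), this holds for all $A$. Corollary~\ref{retract}(1) then gives the displayed formula for affine $X$, and Zariski descent gives it in general.

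Consider a Milnor square given by $A\to B$ and $I$. For $f\in I$ we have $A[1/f]=B[1/f]$. Hence a point $x\in A^\beth$ with $|f(x)|\neq0$ extends uniquely to a multiplicative seminorm on $B$. For $b\in B$ we have $b^nf\in I$, so $|b(x)|^n|f(x)|\leq1$ for all $n$, and therefore $|b(x)|\leq1$. Thus $B^\beth\to A^\beth$ is bijective outside $(A/I)^\beth$, and the preimage of $(A/I)^\beth$ is $(B/I)^\beth$. Milnor excision follows from (G2) and Lemma~\ref{topology}(3).
\end{proof}

\section{Homotopy type of analytification}\label{Sec4}

In this section $\Lambda=\Z$. For $K\in\cC$, let $F_K$ be the sheaf that Proposition~\ref{descent} attaches to the constant coefficient system $K$.

\begin{Lemma}\label{Nisnevich}
$F_K$ is a cdh-sheaf.
\end{Lemma}
\begin{proof}
We have to check Nisnevich descent. For a Zariski sheaf it is enough to treat the squares given by an \'etale map of rings $A\to B$ and an element $f\in A$ with $A/f\simeq B/f$; see \cite[Proposition 2.3.2 and Section 3]{AHW}.

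In this situation $A$ and $B$ have the same $f$-adic completion. A seminorm bounded by $1$ with $|f|<1$ extends uniquely to a seminorm bounded by $1$ on the completion. So $B^\beth\to A^\beth$ is bijective over $T=\{|f|<1\}$. Being a closed map, it is a homeomorphism over $T$. The open set $\{|f|>0\}\subset A^\beth$ is $(\Spec A[1/f]/A)^{an}$, and similarly for $B$. Putting $T^*=\{0<|f|<1\}$, we get a diagram
\[
\xymatrix{F_K(A)\ar[r]\ar[d] & F_K(B)\ar[r]\ar[d] & \RG(T,K)\ar[d]\\
F_K(A[1/f])\ar[r] & F_K(B[1/f])\ar[r] & \RG(T^*,K).}
\]
The outer and the right squares are the Mayer--Vietoris squares of open coverings of $A^\beth$ and $B^\beth$. Hence the left square is cartesian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Int1}]
For a valuation ring $V$ of rank $\leq1$, the space $V^\beth$ is a point or an interval, so $K\simeq F_K(V)$. By Proposition~\ref{valuative}(2) this holds for all valuation rings. By Lemma~\ref{Nisnevich}, the map from the constant presheaf $K$ to $F_K$ induces a map $\RG_{cdh}(-,K)\to F_K$. It is an equivalence by Proposition~\ref{valuative}(1). Together with Proposition~\ref{descent}, this proves the first assertion.

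For any topological space $T$, the presheaf $W\mapsto\Map(\Sing W,K)$ is a sheaf \cite[Theorem A.3.1]{HA}. This gives a natural map $\RG(T,K)\to\Map(\Sing T,K)$. Both sides are homotopy invariant and satisfy descent for open coverings. So the map is an equivalence if $T$ is homotopy equivalent to a finite simplicial complex. By a theorem of Hrushovski and Loeser \cite[Theorem 14.2.1]{HL}, this is the case for the analytification of a quasi-projective scheme over any complete non-archimedean field, trivially valued or not. By Zariski descent, the map is an equivalence for $T=|X^{an}|$ whenever $X$ is locally of finite type over such a field. Taking $K=\Z\in D(\Z)$ gives \eqref{MVthm}.
\end{proof}

The next corollary is used in section~\ref{Sec6}. For the trivial group, its cohomological assertion also follows from \cite[Theorem 1.1]{BEM}.

\begin{Cor}\label{quotient}
Let $Y$ be a smooth connected quasi-projective variety over a trivially-valued perfect field, with an action of a finite group $H$. Then $|(Y/H)^{an}|$ is contractible and $\RG_{cdh}(Y/H,\Z)\simeq\Z$.
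\end{Cor}
\begin{proof}
A non-empty affine open of $Y/H$ has the form $\Spec A^H$, with $\Spec A$ open in $Y$. Thuillier constructs a contraction of $A^\beth$ that commutes with \'etale maps, hence with $H$ \cite[Theorem 3.26 and Lemma 3.28]{THU}; this equivariance is also used in \cite[Section 3]{MV}. Moreover $(A^H)^\beth=A^\beth/H$, because $A$ is integral over $A^H$ and the extensions of a given seminorm form one $H$-orbit. So $F_K(A^H)\simeq K$ for every $K$.

Since $Y/H$ is irreducible and separated, Zariski descent gives $F_K(Y/H)\simeq K$. By Theorem~\ref{Int1}, $\RG_{cdh}(Y/H,\Z)\simeq\Z$ and $|(Y/H)^{an}|$ is weakly contractible. It has the homotopy type of a simplicial complex by \cite{HL}, so it is contractible.
\end{proof}

\section{Motivic cohomology of analytification}\label{Sec5}

Throughout this section $F$ is an excisive sheaf of spectra or complexes. In particular, cartesian and cocartesian squares in $\cC$ are the same.

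\subsection{The sheaf associated to a cohomology theory}
Let $A$ be a $\Lambda$-algebra and $I\subset A$ a $\Lambda$-submodule closed under multiplication. Let $\Lambda\oplus I$ be the augmented $\Lambda$-algebra obtained by adjoining a unit to $I$. Put
\[
F(A\md I)=F(A)\sqcup_{F(\Lambda\oplus I)}F(\Lambda).
\]
Thus $F(A\md 0)=F(A)$. If $N\subset I$ is an ideal of $A$, then $\Lambda\oplus I\to A$ and $N$ give a Milnor square, and therefore
\begin{equation}\label{exc}
F(A\md I)\simeq F\big((A/N)\md(I/N)\big).
\end{equation}
If $I$ is an ideal in a subalgebra $B\subset A$, it follows that $F(B\md I)\simeq F(B/I)$ and $F(A\md I)\simeq F(A)\sqcup_{F(B)}F(B/I)$. In particular, $\overline{F}(A)\simeq F(A\md A^{\circ\circ})$ for a seminormed ring $A$.

\begin{Con}\label{Fan}
On $(X/\Lambda)^{an}$, let $\cO=\rho^{-1}\cO_X$, and let $\cO^{\circ\circ}\subset\cO$ be the subsheaf of sections with $|f(x)|<1$ at every point. We define $F^{an}$ to be the sheafification of
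\[
W\mapsto F\big(\cO(W)\md\cO^{\circ\circ}(W)\big).
\]
We use the same symbol for its restrictions to the subspaces $(X/R)^{an}$ and $\cM(A)$. For affine $X$ there is an evident map $F(X)\to\RG((X/\Lambda)^{an},F^{an})$. It extends to all $X$ by Zariski descent.
\end{Con}

\begin{Lemma}\label{system}
The sheaves $F^{an}$ form a coefficient system. The stalk at $x$ is $\overline{F}(\kappa(x))$, where $\kappa(x)$ is the residue field of $\rho(x)$ with the absolute value given by $x$.
\end{Lemma}
\begin{proof}
For a presheaf of $\Lambda$-algebras $\mathcal{A}$ on a topological space, let $F(\mathcal{A})$ be the sheafification of $W\mapsto F(\mathcal{A}(W))$. This construction depends only on the sheafification of $\mathcal{A}$, and it commutes with inverse images and filtered colimits. Indeed, a finitary functor on $\Lambda$-algebras is a colimit of functors $\Hom(P,-)\otimes K$, with $P$ finitely presented and $K\in\cC$. For these the claim is clear, since $\Hom(P,\mathcal{A})$ is a finite limit of copies of $\mathcal{A}$.

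It therefore suffices to examine the pair $(\cO,\cO^{\circ\circ})$. It is pulled back from the orbit space, since $\rho$ and the open sets $\{|f|<1\}$ are invariant. This gives (G1). Its formation commutes with filtered colimits of rings, as one sees on stalks, and with open immersions. This gives (G3) and half of (G2).

For a closed immersion $i\colon Z\to X$, the pair on $(Z/\Lambda)^{an}$ is the quotient of $(i^{-1}\cO,i^{-1}\cO^{\circ\circ})$ by an ideal contained in $i^{-1}\cO^{\circ\circ}$. Apply \eqref{exc} on each open set and sheafify to get the other half of (G2). Finally, the stalk at $x$ is $F(\cO_x\md\cO_x^{\circ\circ})$, and we apply \eqref{exc} to the maximal ideal of $\cO_x$.
\end{proof}

Although $\cO$ is the algebraic structure sheaf, the stalks depend only on the completed residue fields.

\begin{Lemma}\label{completion}
The map $\overline{F}(\kappa(x))\to\overline{F}(\cH(x))$ is an equivalence.
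\end{Lemma}
\begin{proof}
We may assume that the absolute value is non-trivial. Let $V\subset\widehat{V}$ be the two valuation rings, and let $\pi\in V$ be a non-zero non-unit. For a $V$-algebra $B$, let $\Phi(B)$ be the cofiber of $F(B)\to F(B[1/\pi])$. The residue fields agree, so we have to show that $\Phi(V)\simeq\Phi(\widehat{V})$. By Milnor excision,
\begin{equation}\label{divisible}
\Phi(B)\simeq\Phi(B/N)\quad\text{if $\pi$ acts bijectively on the ideal $N$.}
\end{equation}

Call a $V$-subalgebra $B\subset\widehat{V}$ saturated if $B\cap\pi\widehat{V}=\pi B$; for example, $V$ is saturated. Since $\Phi$ is finitary, it suffices to prove $\Phi(B)\simeq\Phi(B')$, where $B$ is saturated and $B'$ is the smallest saturated subalgebra containing $B$ and a given $c\in\widehat{V}$. Choose $c_n\in V$ with $c-c_n\in\pi^n\widehat{V}$, and put
\[
P_n=B[(z-c_n)/\pi^n]\subset B[1/\pi][z],\qquad P=\bigcup_nP_n.
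\]
Consider the map $P\to\widehat{V}$, $z\mapsto c$. The map $B/\pi\to P/\pi$ is surjective, so $P/\pi\to\widehat{V}/\pi$ is injective. Hence the image of $P$ is $B'$, and $\pi$ acts bijectively on the kernel. By \eqref{divisible}, $\Phi(P)\simeq\Phi(B')$.

The map $\Phi(B)\to\Phi(P)$ is injective on homotopy groups, because each $B\to P_n$ has a retraction. A homotopy class $\alpha$ of $\Phi(P)$ comes from some $P_m$. After changing the coordinate and renumbering, we may assume that $m=0$ and $P_0=B[z]$. Put $Q_n=B[y,(z-y)/\pi^n]$. The map $\bigcup Q_n\to B[y]$, $z\mapsto y$, has kernel $(z-y)B[1/\pi][y,z]$. By \eqref{divisible}, the two maps $B[z]\to Q_n$ given by $z\mapsto z$ and $z\mapsto y$ have the same effect on $\alpha$ for large $n$. Setting $y=c_n$, we see that the image of $\alpha$ in $\Phi(P_n)$ comes from $\Phi(B)$.
\end{proof}

\begin{Ex}\label{examples}
The rings $\cH(x)$, $\cH(x)^\circ$ and $\widetilde{\cH(x)}$ are henselian valuation rings, so cdh-sheafification does not change the values of a finitary presheaf on them. We combine this with the formulas of \cite[Theorem 1.1(4),(6)]{BEM}. In (1) and (2) the sheaves are bounded below, so equivalences can be checked on stalks.
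\begin{enumerate}
\item Since $\Z(0)=\RG_{cdh}(-,\Z)$, the map $\Z\to\Z(0)^{an}$ is an equivalence.
\item We have $\Z(1)[1]=\RG_{cdh}(-,\mathbb{G}_m)$. Applying Construction~\ref{Fan} to the map of presheaves $\mathbb{G}_m\to\Z(1)[1]$ gives a map $\cO^\times/(1+\cO^{\circ\circ})\to\Z(1)^{an}[1]$. It is an equivalence, both stalks being $\cH(x)^\times/(1+\cH(x)^{\circ\circ})$.
\item Let $m$ be an integer with $|m(x)|=1$. The stalk of $\Z(j)^{an}/m$ at $x$ is $\tau^{\leq j}\RG_{\text{\'et}}(\cH(x),\mu_m^{\otimes j})$, because $\cH(x)^\circ$ and its residue field have the same \'etale cohomology.
\end{enumerate}
\end{Ex}

\subsection{The case of a trivial norm}

\begin{proof}[Proof of Theorem~\ref{Int2}]
Put $\cG=F^{an}$. By Proposition~\ref{descent}, we have to show that the map of excisive sheaves $F\to F_\cG$ is an equivalence. By Proposition~\ref{valuative}, it suffices to check this on a valuation ring $V$ of rank $\leq1$. If $V$ is a field, then $V^\beth$ is a point with stalk $F(V\md0)=F(V)$.

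Let $V$ have rank one, maximal ideal $\fm$ and fraction field $L$. Identify $V^\beth$ with $[0,1]$ as in Corollary~\ref{retract}(3). The stalks of $F^{an}$ at $0$, $1/2$ and $1$ are $F(V\md\fm)$, $F(L\md\fm)$ and $F(L)$. The canonical maps send the left square below to the right one:
\[
\xymatrix{F(V)\ar[r]\ar[d] & F(L)\ar[d]\\ F(V\md\fm)\ar[r] & F(L\md\fm),}
\qquad
\xymatrix{\RG([0,1],F^{an})\ar[r]\ar[d] & \RG([1/2,1],F^{an})\ar[d]\\ \RG([0,1/2],F^{an})\ar[r] & F^{an}_{1/2}.}
\]
The left square is cocartesian by definition, and the right one is cartesian by (b). By Corollary~\ref{retract}(3), the sections over $[0,1/2]$ and $[1/2,1]$ are the stalks at $0$ and $1$. So the map of squares is an equivalence at three corners. Hence $F(V)\simeq\RG(V^\beth,F^{an})$.
\end{proof}

\begin{Cor}\label{models}
Let $L$ be a complete non-trivially valued non-archimedean field with a map $\Lambda\to L^\circ$, and let $\fX$ be proper over $L^\circ$. Then
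\[
\RG(|\fX_L^{an}|,F^{an})\simeq F(\fX_L)\sqcup_{F(\fX)}F(\fX_{\widetilde{L}}).
\]
\end{Cor}
\begin{proof}
Let $\pi\in L$ have absolute value $c\in(0,1)$. Cover $(\fX/L^\circ)^{an}$ by the closed sets $\{|\pi|\leq c\}$ and $\{|\pi|\geq c\}$. Their intersection is $|\fX_L^{an}|$. The loci $\{|\pi|=0\}$ and $\{|\pi|=1\}$ are $(\fX_{\widetilde{L}}/\widetilde{L})^{an}$ and $(\fX_L/L)^{an}$. Corollary~\ref{retract}(3) and Theorem~\ref{Int2} identify the other three corners of the Mayer--Vietoris square.
\end{proof}

Corollary~\ref{Int4} is the case $F=\Z(0)$. This uses Example~\ref{examples}(1) and the comparison of sheaf and singular cohomology from the proof of Theorem~\ref{Int1}.

\subsection{General case}
We first treat a norm defined by finitely many inequalities. Let $A$ be a $\Lambda$-algebra with generators $a_1,\ldots,a_n$, and let $w_1,\ldots,w_n\in\Q$. Give the monomial $a_1^{m_1}\cdots a_n^{m_n}$ the weight $\sum m_iw_i$. Let $B\subset A$ be the $\Lambda$-span of the monomials of weight $\geq0$, and let $J\subset B$ be the span of those of weight $>0$. By Gordan's lemma $B$ is a finitely generated $\Lambda$-algebra, so $J$ is a finitely generated ideal of $B$. Put
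\[
C=\{x\in(\Spec A/\Lambda)^{an}:|a_i(x)|\leq e^{-w_i}\text{ for all }i\}.
\]
Elements of $J$ have absolute value $<1$ on $C$.

\begin{Prop}\label{finite}
The canonical map $F(A\md J)\to\RG(C,F^{an})$ is an equivalence.
\end{Prop}
\begin{proof}
Let $P=(\Spec A/B)^{an}$, and let $T\subset P$ be the preimage of $\tube{J}\subset B^\beth$. It is an invariant open subset of $P$ containing $C$.

We first show that $F(A\md J)\simeq\RG(T,F^{an})$. The canonical maps send the left square below to the right one:
\[
\xymatrix{F(B)\ar[r]\ar[d] & F(A)\ar[d]\\ F(B\md J)\ar[r] & F(A\md J),}
\qquad
\xymatrix{\RG(B^\beth,F^{an})\ar[r]\ar[d] & \RG(P,F^{an})\ar[d]\\ \RG(\tube{J},F^{an})\ar[r] & \RG(T,F^{an}).}
\]
The left square is cocartesian by definition. If $b$ is a monomial of positive weight, then $a_ib^m\in B$ for large $m$, so $B[1/b]=A[1/b]$. Hence $P\to B^\beth$ is a homeomorphism over $\{|J|>0\}$, and it identifies the sheaves there by (G2). The open sets $\{|J|>0\}$ and $\tube{J}$ cover $B^\beth$. Comparing the Mayer--Vietoris squares of this covering and of its preimage, we see that the right square is cartesian.

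The map of squares is an equivalence at the two upper corners by Theorem~\ref{Int2}. At the lower left corner, \eqref{exc} and Corollary~\ref{retract}(2) identify it with $F(B/J)\to\RG((B/J)^\beth,F^{an})$, which is an equivalence by the same theorem. So it is an equivalence at the fourth corner.

It remains to show that $\RG(T,F^{an})\simeq\RG(C,F^{an})$. Put $v_i=-\log|a_i|$, with values in $(-\infty,\infty]$. On $P$ we have $v_i\geq0$ whenever $w_i\geq0$. If $w_i>0>w_j$, a non-constant monomial in $a_i$ and $a_j$ has weight zero and so lies in $B$. Therefore
\begin{equation}\label{pair}
|w_j|\,v_i+w_i\,v_j\geq0\quad\text{on }P.
\end{equation}
For $N\geq1$, consider the compact convex set
\[
C_N=\{x\in P:v_i(x)\geq\min(w_i/N,\,Nw_i)\text{ for all }i\}.
\]
Then $C_1=C$. For $x\in C_N$, we have $x^t\in C$ if and only if
\[
t\geq w_i/v_i(x)\ \text{ whenever }w_i>0,\qquad t\leq w_j/v_j(x)\ \text{ whenever }v_j(x)<0.
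\]
The lower bounds are at most $N$, and the upper bounds are at least $1/N$. By \eqref{pair}, no lower bound exceeds an upper bound. So $x^t\in C$ for some $t\in[1/N,N]$. It follows that $C_N\subset T$, and that $\RG(C_N,F^{an})\simeq\RG(C,F^{an})$ by Lemma~\ref{scaling}.

On $T$ we have $v_i>0$ whenever $w_i>0$. Hence the interiors of the $C_N$ in $P$ cover $T$, and $\RG(T,F^{an})=\lim_N\RG(C_N,F^{an})\simeq\RG(C,F^{an})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Int3}]
Let $S$ run over the finite sets of pairs $(a,w)\in A\times\Q$ such that $|a|\leq e^{-w}$ on $\cM(A)$. Each $S$ defines a $\Lambda$-subalgebra $A_S\subset A$ with weighted generators. Let $J_S$ and $C_S$ be as above.

We have $A=\bigcup A_S$. We also have $A^{\circ\circ}=\bigcup J_S$, since $J_S\subset A^{\circ\circ}$ and every element of $A^{\circ\circ}$ occurs as a generator of positive weight. A point of $\lim C_S$ is a multiplicative seminorm on $A$ bounded by the spectral seminorm, so $\lim C_S=\cM(A)$. By Proposition~\ref{finite}, (G3) and Lemma~\ref{topology}(1),
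\[
\overline{F}(A)\simeq\colim_SF(A_S\md J_S)\simeq\colim_S\RG(C_S,F^{an})\simeq\RG(\cM(A),F^{an}).\qedhere
\]
\end{proof}

\section{An application to motives}\label{Sec6}

Let $k$ be a perfect field of characteristic exponent $p$. We use presheaves with transfers on the category $Sm_k$ of smooth varieties, as in \cite{MVW}, and we compute $\RHom(-,\Z)$ in the category of such presheaves. On Nisnevich sheaves it agrees with $\RHom_{Sh_{Nis}(cor_k)}(-,\Z)$, since $\Z$ has no higher Nisnevich cohomology on smooth varieties.

\subsection{Weight zero cohomology of the motive of a singular variety}
By a \emph{test ring} we mean a henselian valuation ring over $k$ with perfect fraction field. A test ring is a filtered union of smooth $k$-algebras. This follows from Zariski's local uniformization if $p=1$, and from Temkin's inseparable local uniformization \cite{Tem} otherwise; see \cite[Section 4.1]{AD}. We evaluate presheaves on $Sm_k$ on a test ring by taking the colimit, which is an exact operation.

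Let $V$ be a test ring with fraction field $L$. Let $\overline{V}$ be its integral closure in an algebraic closure $\overline{L}$, and let $\Gamma$ be the Galois group. For every closed subgroup $H\subset\Gamma$, the ring $\overline{V}{}^H$ is again a test ring.

\begin{Lemma}\label{cycles}
For $X\in Sch_k$ we have $\Z_{tr}[X](V)=\Z[X(\overline{V})]^\Gamma$.
\end{Lemma}
\begin{proof}
Passing to generic fibers embeds the left side in the group $\Z[X(\overline{L})]^\Gamma$ of zero-cycles on $X_L$. The image is supported on $X(\overline{V})$, since correspondences are finite over the base. Conversely, let $z$ be the closed point of $X_L$ defined by an element of $X(\overline{V})$. Its closure in $X_V$ is the spectrum of a finitely generated $V$-subalgebra of $\overline{V}$, so it is finite and free over $V$. It descends to a finite flat closed subscheme of $X$ over a smooth subalgebra of $V$. The cycle of this subscheme maps to $z$.
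\end{proof}

A \emph{smooth hypercover} of $X\in Sch_k$ is a map $Y_\bullet\to X$ from a simplicial presheaf whose terms are coproducts of smooth varieties, such that $Y_\bullet(V)\to X(V)$ is a trivial Kan fibration for every test ring $V$. By the small object argument, every presheaf of sets $S$ on $Sm_k$ functorially admits a sectionwise trivial fibration $Y_\bullet\to S$ with terms of this kind. If $S\subset X$ has the same values as $X$ on test rings, we obtain a smooth hypercover of $X$ that factors through $S$.

Call a presheaf with transfers \emph{negligible} if it vanishes on test rings.

\begin{Lemma}\label{hypercover}
Let $Y_\bullet\to X$ be a smooth hypercover.
\begin{enumerate}
\item The cone of $\Z_{tr}[Y_\bullet]\to\Z_{tr}[X]$ has negligible homology.
\item $\RG_{cdh}(X,\Z)\simeq\Hom(\Z_{tr}[Y_\bullet],\Z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The map of simplicial discrete $\Gamma$-sets $Y_\bullet(\overline{V})\to X(\overline{V})$ is a trivial fibration on the fixed points of every open subgroup. So it has the right lifting property with respect to all monomorphisms of simplicial discrete $\Gamma$-sets, and it is an equivariant homotopy equivalence. Now apply Lemma~\ref{cycles}.

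(2) Let $X^{(\infty)}$ be the colimit of the presheaves $X^{(p^n)}$ on $Sch_k$ along the relative Frobenius maps. Its value on a henselian valuation ring is the value of $X$ on the perfection, which is a test ring. So $\Z[Y_\bullet^{(\infty)}]\to\Z[X^{(\infty)}]$ becomes a quasi-isomorphism after cdh-sheafification. Relative Frobenius induces a homeomorphism of analytifications, and hence an equivalence on $\RG_{cdh}(-,\Z)$ by Theorem~\ref{Int1}. Therefore $\RG_{cdh}(X,\Z)$ is the totalization of $\RG_{cdh}(Y_\bullet,\Z)$. By Corollary~\ref{quotient} and Zariski descent, $\RG_{cdh}(Y_n,\Z)=\Hom(\Z_{tr}[Y_n],\Z)$.
\end{proof}

The second assertion below is known under resolution of singularities \cite[Theorem 14.20]{MVW} and after inverting $p$ \cite{Kel}. The induction in its proof follows \cite[Lecture 12]{MVW}.

\begin{Prop}\label{motive}
If $M$ is negligible, then $\RHom(M,\Z)\simeq0$. For every $X\in Sch_k$ there is a natural equivalence $\RHom(\Z_{tr}[X],\Z)\simeq C^\bullet(|X^{an}|,\Z)$.
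\end{Prop}
\begin{proof}
Choose sections $s_\alpha\in M(U_\alpha)$ that generate $M$. The sieve on $U_\alpha$ on which $s_\alpha$ vanishes has the same values as $U_\alpha$ on test rings. So there is a smooth hypercover $Y_{\alpha,\bullet}\to U_\alpha$ on which $s_\alpha$ vanishes. Let $N$ be the direct sum of the complexes
\[
\ldots\to\Z_{tr}[Y_{\alpha,1}]\to\Z_{tr}[Y_{\alpha,0}]\to\Z_{tr}[U_\alpha],
\]
with the last term in degree $0$. Its terms are projective. By Lemma~\ref{hypercover}, it has negligible homology and $\RHom(N,\Z)\simeq0$.

The $s_\alpha$ define a map $N\to M$ that is surjective on $H_0$. Its cone $N'$ has negligible homology, placed in homological degrees $\geq1$, and $\RHom(M,\Z)\simeq\RHom(N',\Z)$. If $\Ext^i(-,\Z)$ vanishes on all negligible presheaves for $i<n$, then $H^n\RHom(N',\Z)=0$, so $\Ext^n(M,\Z)=0$. The first assertion follows by induction on $n\geq0$. The second follows from the first, Lemma~\ref{hypercover} and Theorem~\ref{Int1}.
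\end{proof}

\subsection{Commutative algebraic groups}
We use the simplicial scheme of iterated symmetric powers introduced in \cite[Section 5]{MV}. In characteristic $p$ the associated complex has to be modified by negligible presheaves.

\begin{proof}[Proof of Theorem~\ref{Int5}]
Let $S^\bullet=\coprod_{d\geq0}S^d$ be the total symmetric power, and put $X_0=G$ and $X_{n+1}=S^\bullet X_n$. The schemes $S^\bullet X_n$ form a simplicial commutative monoid augmented over $G$. As an augmented simplicial scheme, it has an extra degeneracy. Let $E_n(Y)$ be the group completion of $\Hom(Y,S^\bullet X_n)$. By a theorem of Quillen, degreewise group completion does not change the homotopy type of a group-like simplicial commutative monoid; see \cite[Section 2]{SSV}. So $(E_\bullet,d)$ is a resolution of $\underline{G}$ by presheaves on $Sm_k$.

By \cite[Theorem 6.8]{SV} there are natural inclusions
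\[
\Z_{tr}[X_n]\subset E_n\subset\Z_{tr}[X_n][1/p].
\]
For a test ring $V$ we have $(S^\bullet X_n)(V)=\mathbb{N}[X_n(\overline{V})]^\Gamma$. So the first inclusion is an equality on test rings, by Lemma~\ref{cycles}.

The differential $d$ extends to $\Z_{tr}[X_\bullet][1/p]$, and it commutes with transfers. Indeed, sections are determined by their values at geometric generic points, and over such a point a correspondence is a linear combination of morphisms. Hence
\[
Q_0=\Z_{tr}[G],\qquad Q_n=\Z_{tr}[X_n]\cap d^{-1}\big(\Z_{tr}[X_{n-1}]\big)\quad(n\geq1)
\]
is a complex of presheaves with transfers, augmented over $\underline{G}$, that agrees with $E_\bullet$ on test rings. By Proposition~\ref{motive},
\[
\RHom(\underline{G},\Z)\simeq\RHom(Q_\bullet,\Z),\qquad\RHom(Q_n,\Z)\simeq C^\bullet(|X_n^{an}|,\Z).
\]

Since $G$ is geometrically connected, each connected component of $X_n$ is a quotient of some $G^m$ by a finite group of permutations, and the set of components does not depend on $G$. By Corollary~\ref{quotient}, the homomorphism from $G$ to the trivial group induces an equivalence on each $\RHom(Q_n,\Z)$. So it induces an equivalence on $\RHom(\underline{G},\Z)$, and this complex vanishes.
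\end{proof}

\end{document}
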